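\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{rmk}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Convergence in the strongly non-local Fisher-KPP equation]{Convergence to a travelling wave in the strongly non-local Fisher-KPP equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the non-local Fisher-KPP equation
\[
\partial_t u=\tfrac12\Delta u+u(1-\phi_\mu*u),\qquad \phi_\mu(x)=\tfrac12\mu^{-1/2}e^{-|x|/\mu^{1/2}},
\]
on the real line when the range of competition $\mu^{1/2}$ is large. We prove that every nonzero solution with a compactly supported initial condition converges uniformly, on each half-line, to the critical travelling wave, centred at Bramson's position plus a constant. The wave is far from monotone: it has a peak of height of order $\mu^{1/4}$, behind which it drops below $\exp(-\mu^{1/9})$ before settling at $1$. For this kernel and large $\mu$, this answers a question of Addario-Berry, Berestycki and Penington on the long time behaviour of the Cauchy problem. The main step is a Liouville theorem, proved by a weighted $H^1$ estimate for $\log u$ which does not require $u$ to be close to the wave.
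\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{The non-local Fisher-KPP equation}
This article concerns the Cauchy problem
\begin{equation}\label{nl}
\begin{cases}
\partial_t u=\tfrac12\Delta u+u(1-\phi_\mu*u),& t>0,\ x\in\R,\\
u(0,x)=u_0(x),& x\in\R,
\end{cases}
\end{equation}
where $0\le u_0\in L^\infty(\R)$, $\phi$ is a probability density and $\phi_\mu(x)=\mu^{-1/2}\phi(x\mu^{-1/2})$. It describes a population whose members compete over distances of order $\mu^{1/2}$. We use the notation of Addario-Berry, Berestycki and Penington \cite{ABP}, who obtained \eqref{nl} as the hydrodynamic limit of a branching Brownian motion with decay of mass.

Replacing $\phi_\mu*u$ by $u$ gives the classical Fisher-KPP equation. Its solutions with compactly supported initial conditions converge to the travelling wave of speed $\sqrt2$, centred at $m_t$ plus a constant \cite{KPP,Br}, where
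\[
m_t=\sqrt2t-\tfrac{3}{2\sqrt2}\log t .
\]
The proofs rest on the comparison principle, which fails for \eqref{nl}.

By a \emph{critical wave} of \eqref{nl} we mean a bounded positive function $\omega$ such that $\omega(x-\sqrt2t)$ solves the equation, $\omega(+\infty)=0$ and $\liminf_{x\to-\infty}\omega(x)>0$. The following is known.

\begin{itemize}
\item \emph{Travelling waves:} Waves were constructed by Berestycki, Nadin, Perthame and Ryzhik \cite{BNPR}. By \cite[Theorem 1]{HKNT}, a critical wave exists for every $\phi$ and $\mu$. Fang and Zhao \cite{FZ} determined when a monotone one exists.

\item \emph{Global bounds:} Suppose that $\phi$ is bounded below by a positive constant near $0$. Hamel and Ryzhik \cite[Theorems 1.2 and 1.3]{HR} proved that, for $u_0\not\equiv0$,
\begin{equation}\label{HR}
\sup_{t\ge0,\,x\in\R}u(t,x)<\infty\qquad\text{and}\qquad\liminf_{t\to\infty}\min_{|x|\le t}u(t,x)>0 .
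\end{equation}

\item \emph{Front location:} For kernels with light tails, the front is at $m_t$ up to a power of $\log\log t$ by Penington \cite{Pen}, and up to $O(1)$ by Bouin, Henderson and Ryzhik \cite{BHR}.

\item \emph{Behind the front:} For small $\mu$, the solution tends to $1$ behind the front \cite{ABP}. For large $\mu$, periodic patterns can appear if $\hat\phi$ changes sign \cite{HR,NBLM}.

\item \emph{Strong non-locality:} Gourley \cite{Go} found that the front develops a prominent hump when $\mu$ is large. Billingham \cite{Bi04,Bi20} used formal asymptotics and simulations to describe waves consisting of tall, narrow spikes separated by exponentially deep troughs.
\end{itemize}

Whether solutions of \eqref{nl} converge to a wave is stated as an open problem in \cite{ABP}, together with the numerical prediction that for large $\mu$ the limit may be non-monotone. Avery and Scheel \cite{AS} prove convergence to pulled fronts without a comparison principle for a class of parabolic equations, but they assume spectral stability of the front and treat an open set of initial conditions. We are not aware of a published proof of convergence for \eqref{nl} with large $\mu$.

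\subsection{The strongly non-local regime}
From now on we take the exponential kernel
\[
\phi(x)=\tfrac12e^{-|x|},
\]
so that $v=\phi_\mu*u$ is the bounded solution of $v-\mu v_{xx}=u$. Our main result will be proved in Section~\ref{sec:conv}.

\begin{thm}[Convergence to the critical wave]\label{thm:conv}
There exists $\mu_0<\infty$ such that for $\mu\ge\mu_0$ the following holds. The critical wave $\omega$ is unique up to translation. If $0\le u_0\in L^\infty(\R)$ is nonzero and vanishes for all large $x$, then there exists $x_\infty\in\R$ such that the solution of \eqref{nl} satisfies
\[
\lim_{t\to\infty}\ \sup_{x\ge0}\,\big|u(t,x)-\omega(x-m_t-x_\infty)\big|=0 .
\]
\end{thm}

If $u_0$ is compactly supported, the theorem also applies to $u(t,-x)$, and so it describes $u$ uniformly on $\R$. The next result, proved in Section~\ref{sec:wave}, shows that the limit is not a perturbation of the classical wave. It confirms the first spike and trough of the picture in \cite{Bi04,Bi20}.

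\begin{thm}[Shape of the wave]\label{thm:shape}
There exist constants $0<c<C<\infty$ such that for $\mu$ sufficiently large, every critical wave satisfies $\omega(-\infty)=1$ and
\[
c\mu^{1/4}\le\max\omega\le C\mu^{1/4},\qquad \inf_{x\le x_*}\omega(x)\le\exp(-\mu^{1/9}),
\]
where $x_*$ is any point at which the maximum is attained.
\end{thm}

The key to Theorem~\ref{thm:conv} is a rigidity statement. An \emph{entire front of amplitude $a>0$} is a bounded positive solution of the equation in \eqref{nl}, defined for all $t\in\R$, such that
\begin{equation}\label{front}
\inf_{t\in\R,\,x\le L}u(t,\sqrt2t+x)>0\ \ \forall L\in\R,\qquad
\sup_{t\in\R,\,x\ge0}\big|e^{\sqrt2x}u(t,\sqrt2t+x)-ax\big|<\infty .
\end{equation}
Replacing $u(t,x)$ by $u(t,x-s)$ multiplies the amplitude by $e^{\sqrt2s}$.

\begin{thm}[Liouville theorem]\label{thm:liou}
For $\mu$ sufficiently large, $\omega(x-\sqrt2t)$ is an entire front for every critical wave $\omega$, and there is exactly one entire front of each amplitude.
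\end{thm}

\begin{rmk}
We treat only the exponential kernel and $\mu\ge\mu_0$, and the constant $\mu_0$ given by the proof is very large. We make no claim about smaller $\mu$, or about the particle system of \cite{ABP}.
\end{rmk}

The idea of the proof of Theorem~\ref{thm:liou} is as follows. Measure distance in units of $\mu^{1/2}$. Let $U$ be the wave, let $f$ be a positive multiple of $\log(u/U)$, and let $z=\phi*(u-U)$. Competition enters the equation for $f$ through the term $-z$. This term is dissipative in $H^1$, because
\[
\int(fz+f_xz_x)=\int f\,(u-U)\ge0 .
\]
Ahead of the front we need a growing weight. There $z$ is almost a multiple of $e^{-x}$, so $\int e^xf_xz_x$ reduces to boundary terms. We therefore glue the energy $\int(f^2+f_x^2)$ behind the front to the energy $\int e^xf_x^2$ ahead of it. A small multiple of a relative entropy absorbs the errors caused by the weights. The cubic terms are not small, but they are controlled by one-sided bounds which hold for all entire fronts.

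Several tools come from earlier work. The logarithmic transform and semiconvexity bounds are standard for Lotka--Volterra equations with small diffusion \cite{PB}. The entropy is the one used for positive definite kernels in \cite{JR,Po}. Lemma~\ref{lem:apriori} uses the reflection method of Alexandrov. In Section~\ref{sec:conv}, the comparison with a Dirichlet problem follows the philosophy of \cite{HNRR,NRR}, and the Harnack inequality is a case of one in \cite{BHR}.

\subsection{Structure of the article}
Section~\ref{sec:conv} deduces Theorem~\ref{thm:conv} from Theorem~\ref{thm:liou}. In Section~\ref{sec:wave} we rescale the equation, estimate the wave and prove Theorem~\ref{thm:shape}. Theorem~\ref{thm:liou} is proved in Section~\ref{sec:liou}. Throughout, we write $H(h)=h-1-\log h$ and $r_\pm=\max(\pm r,0)$.

\section{Proof of Theorem~\ref{thm:conv}}\label{sec:conv}

In this section $\mu\ge1$ is fixed, $v=\phi_\mu*u$, and constants may depend on $\mu$ and on the solution. We shall need the following two results.

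\begin{prop}\label{prop:edge}
Let $u_0$ be as in Theorem~\ref{thm:conv}. There exist $a>0$ and $C<\infty$ such that for all $x\ge0$ and $L\in\R$,
\begin{gather}
u(t,m_t+x)\le C(1+x)e^{-\sqrt2x}\quad\forall t\ge1,\label{edge1}\\
\limsup_{t\to\infty}\big|e^{\sqrt2x}u(t,m_t+x)-ax\big|\le C,\label{edge2}\\
\liminf_{t\to\infty}\ \inf_{-t\le y\le m_t+L}u(t,y)>0.\label{edge3}
\end{gather}
\end{prop}

\begin{lem}\label{lem:one}
If $u$ solves the equation for all $t\in\R$ and $0<\inf u\le\sup u<\infty$, then $u\equiv1$. In particular, $\omega(-\infty)=1$ for every critical wave $\omega$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
By Theorem~\ref{thm:liou}, the critical wave $\omega$ is unique up to translation. Take $a$ from Proposition~\ref{prop:edge}, and choose $x_\infty$ so that $\omega(x-\sqrt2t-x_\infty)$ has amplitude $a$. Let $t_n\to\infty$ and $x_n\ge0$. It suffices to show that $u(t_n,x_n)-\omega(x_n-m_{t_n}-x_\infty)\to0$ along a subsequence. By \eqref{HR} and parabolic estimates, space-time translates of $u$ converge locally uniformly along subsequences to solutions defined for all times.

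If $x_n-m_{t_n}\to+\infty$, both terms tend to $0$ by \eqref{edge1}. If $x_n-m_{t_n}\to-\infty$, any limit of $u(t_n+\cdot,x_n+\cdot)$ is bounded away from $0$ by \eqref{edge3}, so both terms tend to $1$ by Lemma~\ref{lem:one}. Suppose finally that $x_n-m_{t_n}$ is bounded. Since $m_{t_n+t}-m_{t_n}\to\sqrt2t$, it follows from \eqref{edge2} and \eqref{edge3} that any limit of $u(t_n+\cdot,m_{t_n}+\cdot)$ is an entire front of amplitude $a$. By Theorem~\ref{thm:liou} this limit is $\omega(x-\sqrt2t-x_\infty)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
Let $y=u-1$ and $z=v-1$, so that $y=z-\mu z_{xx}$ and
\[
\partial_tH(u)=\tfrac12\partial_x^2H(u)-\tfrac12u_x^2/u^2-yz .
\]
Let $\chi(x)=1/\cosh(\delta x)$ with $\delta$ small. Integrating by parts, with $c>0$ independent of $\delta$,
\[
\frac{d}{dt}\int\chi H(u)\le\frac{\delta^2}2\int\chi H(u)-c\int\chi(y_x^2+z^2+z_x^2).
\]
We also have $H(u)\le Cy^2$ and
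\[
\int\chi y^2=\int\chi yz+\mu\int(\chi y)_xz_x\le\frac12\int\chi y^2+C\int\chi(y_x^2+z^2+z_x^2).
\]
So for small $\delta$, the bounded function $\mathcal E(t)=\int\chi H(u)\ge0$ satisfies $\mathcal E'\le-c\mathcal E$ on $\R$, and hence vanishes. The last statement follows by taking limits of translates of $\omega$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:edge}]
Let $n_t$ be the $N(0,t)$ density. Since $v$ is bounded, the Feynman-Kac formula gives
\begin{equation}\label{twosided}
c\,n_1*u(t-1,\cdot)\le u(t,\cdot)\le e\,n_1*u(t-1,\cdot)\qquad\forall t\ge1 .
\end{equation}

\emph{Step 1: the upper bound.} As $\phi_\mu*n_1\ge cn_1$, we deduce from \eqref{twosided} that $v\ge u/C_0$ for $t\ge1$. Suppose $u_0=0$ on $(R,\infty)$, and let $\mathcal U$ solve the classical equation with initial condition $\mathbf 1_{(-\infty,R]}$. For $C_1=\max(C_0,e\|u_0\|_\infty)$ we have $u\le C_1\mathcal U$ at time $1$. This persists, since $u$ is a subsolution of $\partial_tu=\frac12\Delta u+u(1-u/C_1)$.

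Ahead of its level $1/2$, the function $\mathcal U(t,\cdot)$ lies below the classical critical wave through the same point \cite{KPP}, and this level is at $m_t+O(1)$ \cite{Br}. Hence $\mathcal U(t,m_t+x)\le C(1+x)e^{-\sqrt2x}$ for $x\ge0$, which gives \eqref{edge1}. It follows that $v(t,m_t+x)\le Ce^{-bx}$ for all $x$, where $b=\mu^{-1/2}$.

\emph{Step 2: moments.} Let $\sigma_t=\sqrt2t-m_t$, $k(t,x)=e^{\sqrt2x}u(t,\sqrt2t+x)$ and $F(t,x)=v(t,\sqrt2t+x)k(t,x)$. Then $k_t=\frac12k_{xx}-F$, so
\begin{equation}\label{duh}
k(t,\cdot)=n_{t-1}*k(1,\cdot)-\int_1^tn_{t-s}*F(s,\cdot)\,ds .
\end{equation}
Since $k(t,y-\sigma_t)=t^{-3/2}e^{\sqrt2y}u(t,m_t+y)$, Step 1 gives
\begin{equation}\label{Fbound}
0\le F(t,y-\sigma_t)\le Ct^{-3/2}e^{-b|y|/2}.
\end{equation}
Therefore $I_j(t)=\int x^jk(t,x)dx$ converges as $t\to\infty$ for $j=0,1$, and $I_0(t)-I_0(\infty)=O(t^{-1/2})$. By \eqref{duh} and \eqref{Fbound}, $\sqrt{2\pi t}\,k(t,0)\to I_0(\infty)$. But $k(t,0)=O(t^{-3/2}\log t)$ by \eqref{edge1}, so $I_0(\infty)=0$.

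We claim that $I_1(\infty)>0$. We have $v(t,\sqrt2t+x)\le Ce^{-bx}$. Let $\varphi$ solve $\frac12\varphi''=Ce^{-bx}\varphi$ on $[0,\infty)$ with $\varphi(0)=0$ and $\varphi'(0)=1$, and extend it by zero. Then $0\le\varphi\le C'x_+$, and $\int\varphi k$ is positive and non-decreasing in $t$. Since $\int x_-k=O(t^{-3/2}\log^3t)$, the claim follows.

\emph{Step 3: the leading edge.} Fix $x\ge0$ and let $q_s(x,y)=n_s(x-y)-n_s(x+y)$. By \eqref{duh},
\begin{multline*}
k(t,x-\sigma_t)-k(t,-x-\sigma_t)\\=\int q_{t-1}(x,y+\sigma_t)k(1,y)\,dy-\int_1^t\!\!\int q_{t-s}(x,y+\sigma_t)F(s,y)\,dy\,ds .
\end{multline*}
The second term on the left is $O(t^{-3/2})$ uniformly in $x$. So is the contribution of $s\ge t/2$ on the right, by \eqref{Fbound} and because $\int_0^\infty|q_s(x,y)|ds\le2|y|$. For $1\le s\le t/2$, Taylor's formula gives
\[
\big|t^{3/2}q_{t-s}(x,y)-\sqrt{2/\pi}\,xy\big|\le C_x(1+|y|)^3s/t .
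\]
Hence $t^{3/2}$ times the remaining terms equals
\[
\sqrt{2/\pi}\,x\,\big(I_1(t/2)+\sigma_tI_0(t/2)\big)+O_x(t^{-1/2}\log^3t).
\]
This proves \eqref{edge2} with $a=\sqrt{2/\pi}\,I_1(\infty)$.

\emph{Step 4: the lower bound.} By \eqref{twosided} and the Cauchy-Schwarz inequality,
\[
u(t,x+y)\le Cu(t,x)^{1/2}e^{y^2/2}\qquad\forall t\ge1 .
\]
As $u$ is bounded, there exists $\delta>0$ such that $v\le1/2$ wherever $u\le\delta$. We may assume that $L$ is large. Then by \eqref{HR} and \eqref{edge2}, after reducing $\delta$, there exists $T$ such that $u>\delta$ on the parabolic boundary of $\{t\ge T,\ -t\le y\le m_t+L\}$. At a first interior point where $u=\delta$ we would have $u_t\le0\le u_{xx}$ and $u(1-v)>0$, which is impossible. This proves \eqref{edge3}.
\end{proof}

\section{Proof of Theorem~\ref{thm:shape}}\label{sec:wave}

\subsection{Rescaling and first bounds}
Let $\e=(2\mu)^{-1/2}$. From now on we replace $u(t,x)$ by $u(t/\e,\sqrt2t/\e+\mu^{1/2}x)$, which solves
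\begin{equation}\label{scaled}
\e u_t=\e^2u_{xx}+2\e u_x+u(1-v),\qquad v=\phi*u .
\end{equation}
We shall often use that
\begin{equation}\label{videntities}
v-v_{xx}=u,\qquad|v_x|\le v,\qquad (v+v_x)(t,x)=\int_x^\infty e^{x-s}u(t,s)\,ds .
\end{equation}
We always take $\e$ sufficiently small. Constants $c,C>0$ are now absolute, and $o(1)$ refers to $\e\to0$, uniformly in $t$, $x$ and the solution. We write $B$ for a Brownian motion with generator $\e\partial_x^2$, started at $x$ under $\mathbf E_x$.

Define
\[
g=e^{x/\e}u,\qquad\psi=\e\log u,\qquad S=\e\log g=\psi+x,\qquad p=S_x .
\]
Then
\begin{equation}\label{geq}
\e g_t=\e^2g_{xx}-vg,\qquad S_t=\e S_{xx}+S_x^2-v .
\end{equation}
For an entire front, $g-\Lambda x_+$ is bounded for some $\Lambda>0$, which we now call the amplitude. In particular $v=O(e^{-x})$ for fixed $\e$. By parabolic estimates, the derivatives of $u$ are bounded, and so are those of $g-\Lambda x$ on $x\ge0$. Hence $p$ and its derivatives are bounded, and are $O(1/x)$ as $x\to+\infty$, uniformly in $t$. These bounds depend on $\e$ and on the solution, and will only be used qualitatively.

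\begin{lem}\label{lem:basic}
Let $K=\sqrt{3/5}$ and $\bar\psi=\e\log(1/\e)$. Every entire front satisfies
\[
v\le\tfrac65,\qquad\psi_{xx}\ge-K,\qquad u\le C\e^{-1/2}\le1/\e,\qquad(p-1)^2\le2K(\bar\psi-\psi).
\]
\end{lem}

\begin{proof}
We have $uv=\frac12(1-\partial_x^2)(v^2)+\frac12v^2+v_x^2$, so
\[
\phi*(uv)=\tfrac12v^2+\phi*(\tfrac12v^2+v_x^2).
\]
Expanding $\int_0^\infty e^{-s}(w'+\frac13w)^2ds\ge0$ gives $\int_0^\infty e^{-s}(w'^2+\frac49w^2)ds\ge\frac13w(0)^2$. Taking $w(s)=v(t,x\pm s)$, we get $\phi*(uv)\ge\frac56v^2$. Convolving \eqref{scaled} with $\phi$ therefore gives
\[
\e v_t\le\e^2v_{xx}+2\e v_x+v-\tfrac56v^2 .
\]
Comparison with the corresponding ODE, started at a time tending to $-\infty$, gives $v\le\frac65$. In the same way, $R=\psi_{xx}$ satisfies
\[
R_t=\e R_{xx}+2pR_x+2R^2-v_{xx},\qquad v_{xx}\le\tfrac65,
\]
and so $R\ge-K$. It follows that $u(t,x+h)+u(t,x-h)\ge2u(t,x)e^{-Kh^2/2\e}$, whence $v\ge c\sqrt\e\,u$. Finally, $\bar\psi\ge\psi+h\psi_x-Kh^2/2$ for all $h$, and we take $h=\psi_x/K$.
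\end{proof}

Throughout the rest of the article, define $x_1$ by $e^{-x_1/2}=100\e$.

\begin{lem}\label{lem:ricc}
Let $W>0$ be bounded and Lipschitz with $|W'|\le W$. Suppose that $\Gamma>0$ solves $\e^2\Gamma''=W\Gamma$ and $\Gamma(-\infty)=0$, and let $Q=\e\Gamma'/\Gamma$.
\begin{enumerate}
\item[(a)] We have $Q>0$ and $|Q-\sqrt W|\le\e/2$.
\item[(b)] If $W=O(e^{-x})$, then $\Gamma'(\infty)\in(0,\infty)$ and $\Gamma-\Gamma'(\infty)x_+$ is bounded.
\item[(c)] If $\frac12e^{-x}\le W\le5e^{-x}$ for $x\ge0$, then $\Gamma(x_1)\ge c\,\Gamma'(\infty)$, and for $|x|\le10$,
\[
\e\log\Gamma(x)=\e\log\Gamma'(\infty)-\int_x^\infty\sqrt W+o(1).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Convexity gives $Q>0$. Since $\e Q'=W-Q^2$, the function $\Delta=Q-\sqrt W$ satisfies
\[
\big|\e\Delta'+(Q+\sqrt W)\Delta\big|\le\tfrac\e2\sqrt W .
\]
Where $|\Delta|>\e/2$, this gives $\e|\Delta|'\le-(|\Delta|-\e/2)|\Delta|$, which forces blow-up at a finite distance to the left. This proves (a).

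For $x\ge x_1$, convexity gives $\Gamma(x)\le(\e/Q(x_1)+x-x_1)\Gamma'(x)$. So $(\log\Gamma')'=\e^{-2}W\Gamma/\Gamma'$ decays exponentially if $W=O(e^{-x})$, and (b) follows. In (c) we have $c\le Q(x_1)/\e\le C$ and $\e^{-2}W\le Ce^{x_1-x}$. Thus $\Gamma'(\infty)$, $\Gamma'(x_1)$ and $\Gamma(x_1)$ are comparable up to absolute constants. It remains to integrate (a) over $[x,x_1]$.
\end{proof}

\subsection{Estimates on the wave}
Let $U$ be a rescaled critical wave. Write $V,G,\Psi,P$ for the corresponding functions $v,g,\psi,p$, so that
\[
\e^2G''=VG,\qquad\e P'+P^2=V,\qquad\Psi'=P-1 .
\]
Lemma~\ref{lem:ricc}(a) gives $|P-\sqrt V|\le\e/2$. As $V(+\infty)=0$, we deduce that $U=O(e^{-2x})$ and hence $V=O(e^{-x})$. By Lemma~\ref{lem:ricc}(b), $U$ \emph{is an entire front}, with amplitude $\Lambda=G'(\infty)$. So Lemma~\ref{lem:basic} applies to it, and
\[
|P'|=|V-P^2|/\e\le C .
\]
Since $U(-\infty)=1$ by Lemma~\ref{lem:one}, we can translate $U$ so that $0$ is the largest point at which $U=1/4$. Set
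\[
\eta=\e^{0.49},\qquad\rho=\e^{0.24},
\]
and note that $\sqrt\eta=o(\rho)$.

\begin{prop}\label{prop:wave}
The following estimates hold.
\begin{enumerate}
\item[(W1)] For $x\le2\eta$, we have $|V-1|+|P-1|\le C\eta$ and $\Psi\ge-C\eta^{3/2}$.
\item[(W2)] On $[\eta/2,\infty)$, $\Psi$ is decreasing and $-x-2\e\le\Psi\le-c\min(x^2,x)$. For $x\ge0$, we have $V=(1+O(\eta))e^{-x}$. Also $\e\log\Lambda=2+o(1)$.
\item[(W3)] We have $P'\le C\sqrt\eta$ for $x\le\eta$, and $|V'|+|P'|\le C\sqrt\eta$ for $x\le-\rho$. Moreover $P'=-(\frac12+o(1))P$ on $[\eta,2]$, and $P'\le-ce^{-x}$ on $[\eta,\infty)$.
\item[(W4)] We have $\int_{-\rho}^\eta U=1+o(1)$, and $\int_IU\ge\rho/2$ for every interval $I\subset(-\infty,-\rho]$ of length $\rho$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\eta_0=\bar\psi^{1/2}=o(\eta)$. Wherever $U\ge1/4$, Lemma~\ref{lem:basic} gives $|P-1|\le C\eta_0$, and so $|V-1|\le C\eta_0$.

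Consider a bounded component of $\{U<1/4\}$, with centre $x_0$ and length $2l$. On it $V''>V-\frac14$, so the maximum principle gives
\[
V(x)\le\tfrac14+(\tfrac34+C\eta_0)\frac{\cosh(x-x_0)}{\cosh l}\le1+C\eta_0 .
\]
The function $P=1+\Psi'$ has mean $1$ on this component, so the mean of $V$ is at least $1-\e$. Hence $l^{-1}\tanh l\ge1-C\eta_0$, that is, $l\le C\sqrt{\eta_0}$. Since $V''\le\frac65$, we also get $V\ge1-C\eta_0$ on the component, and then $\Psi\ge-C\eta_0^{3/2}$. This proves (W1) on $(-\infty,0]$. It extends to $[0,2\eta]$ because $|V'|\le C$.

For $x\ge0$, \eqref{videntities} gives $V'+V\le\frac14$. So $V\le\frac14+(\frac34+C\eta_0)e^{-x}$, and
\[
-1<\Psi'\le C\eta_0-c\min(x,1).
\]
This proves the bounds on $\Psi$ in (W2). As $\eta^2/\e=\e^{-0.02}$, they imply that
\begin{equation}\label{tiny}
U\le e^{\Psi/(10\e)}\le\e^{10}e^{-4x}\qquad\forall x\ge\eta/2 .
\end{equation}
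By \eqref{videntities}, $0\le(e^xV)'\le\e^{10}e^{-3x}$ for $x\ge\eta/2$. Together with (W1), this gives $V=(1+O(\eta))e^{-x}$ for $x\ge0$, and $V'=-(1+o(1))V$ for $x\ge\eta/2$. Since $G(0)=1/4$, the estimate on $\Lambda$ follows from Lemma~\ref{lem:ricc}(c).

Next, $V(x\pm h)\le V(x)\pm hV'(x)+h^2$. Taking $h=\sqrt\eta$ and using (W1), we find that $V'\le C\sqrt\eta$ for $x\le\eta$ and $V'\ge-C\sqrt\eta$ for $x\le-\rho$. Integrating $U=V-V''$ now gives (W4).

Finally, $(G^2P')'=G^2V'/\e$, so
\begin{equation}\label{Pprime}
P'(x)=\frac1\e\int_{-\infty}^xV'(s)\exp\Big(-\frac2\e\int_s^xP\Big)ds .
\end{equation}
As $P\ge1/3$ on $(-\infty,2]$, this is an average of $V'/(2P)$ on the scale $\e$, and (W3) follows for $x\le2$. For $x\ge2$, the function $G^2P'$ is negative and decreasing on $[x-\e,x]$. Hence $P'(x)\le\e^{-1}G(x)^{-2}\int_{x-\e}^xG^2V'\le-cV(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
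The limit at $-\infty$ and the upper bound come from Lemmas~\ref{lem:one} and~\ref{lem:basic}.

By (W4) and \eqref{tiny}, there exists $x_0\in[-\rho,\eta]$ with $\int_{x_0}^\infty U=\frac14$. On $[x_0,\frac12]$ we have $V'\le\frac14-V\le-\frac13$. So by \eqref{Pprime}, $(\log U)''=P'/\e\le-c/\e$ on $[x_0+C\e,\frac12]$. It follows that $\frac14\le C\sqrt\e\max U+o(1)$, which is the lower bound.

Let $x_*\le0$ be a maximum point. If $P\le1+\delta\sqrt\e$ on $(-\infty,x_*]$, then $U(x_*-s)\ge c\e^{-1/2}e^{-\delta s/\sqrt\e}$ for $s\ge0$. For a small absolute constant $\delta$, this contradicts $V(x_*)\le\frac65$. So $P>1+\delta\sqrt\e$ at some point to the left of $x_*$. By (W3), $P\ge1+\delta\sqrt\e/2$ on an interval of length $c\sqrt{\e/\eta}$ ending at this point. At its left endpoint,
\[
\log U\le\log(1/\e)-c\eta^{-1/2}\le-\mu^{1/9}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:liou}}\label{sec:liou}

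We saw in Section~\ref{sec:wave} that every critical wave is an entire front. Let $U$ be a wave, normalised as there. By translation invariance, it remains to show that an entire front $u$ with the same amplitude $\Lambda$ is equal to $U$. Let
\[
f=\psi-\Psi=\e\log(u/U),\qquad y=u-U,\qquad z=v-V,\qquad Y=z+z_x .
\]
Then
\begin{equation}\label{feq}
f_t=\e f_{xx}+2Pf_x+f_x^2-z,\qquad z-z_{xx}=y,\qquad Y(x)=\int_x^\infty e^{x-s}y(s)\,ds .
\end{equation}
Since $1-e^{-r}\ge r/(1+r)$ for $r\ge0$, we also have
\begin{equation}\label{coer}
fy\ge U\frac{f^2}{\e+|f|}\ge U(|f|-\e).
\end{equation}
For fixed $\e$, the function $f$ and its derivatives are bounded, and are $O(1/x)$ as $x\to+\infty$, uniformly in $t$. This justifies the integrations by parts below.

Set $\gamma=\e^{0.1}$ and $\nu=\e^{0.52}$. The exponents are chosen so that each of
\begin{equation}\label{small}
\frac\rho\gamma,\qquad\frac\e\eta,\qquad\frac{\nu\eta}\e,\qquad\frac\nu\eta,\qquad\frac{\gamma\rho^2}\nu,\qquad\frac{\e x_1}\nu
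\end{equation}
is $o(1)$. Let $\theta$ be smooth and non-decreasing, with $\theta=\gamma$ on $(-\infty,\eta]$, $\theta=1$ on $[2\eta,\infty)$, $|\theta'|\le C/\eta$ and $|\theta''|\le C/\eta^2$. Our weights are
\[
\beta(x)=\exp\int_0^{x\wedge x_1}\theta,\qquad\alpha=(1-\theta)\beta,\qquad\chi=e^{\gamma x}.
\]
Define the energy
\[
E(t)=\int_\R\Big(\tfrac12\alpha f^2+\tfrac12\beta f_x^2+\nu\e\,\chi\,UH(u/U)\Big)dx
\]
and the dissipation
\[
D(t)=D_-+D_++\gamma\int_{-\infty}^\eta\beta f_x^2+\int_\eta^\infty e^{-x}f_x^2+\nu\int_\R\chi(z^2+z_x^2),
\]
where
\[
D_-=\int_{-\infty}^\eta\beta\,(fy+f_-f_x^2),\qquad D_+=\int_\eta^\infty\beta fy .
\]
Both $E$ and $D$ are non-negative and bounded in $t$. Finally, let $d(t)=\sup_xe^x|z(t,x)|$. The theorem rests on the following inequality.

\begin{prop}\label{prop:key}
We have $d^2\le CD/\nu$. There is a function $J\ge0$ with $\int_0^\infty J\le C\e x_1$ such that for all $t\in\R$,
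\[
E'(t)\le-cD(t)+d(t)\int_0^\infty J(s)\,d(t-s)\,ds .
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:liou}]
Let $\mathcal D(T)=\sup_s\int_s^{s+T}D$, which is finite. By the Cauchy-Schwarz inequality and \eqref{small}, the integral of the last term in Proposition~\ref{prop:key} over any interval of length $T$ is at most $o(1)\mathcal D(T)$. So
\[
c\,\mathcal D(T)\le\sup E+o(1)\mathcal D(T)\qquad\forall T>0 .
\]
Now fix $\e$ small. It follows that $\int_\R D<\infty$, so $D(t_n)\to0$ for some $t_n\to-\infty$.

By \eqref{coer}, $f(t_n,\cdot)\to0$ in $H^1_{\rm loc}$. The integrand of $E$ is at most a constant times $e^{\gamma x}$ for $x\le0$, and at most a constant times $x^{-2}$ for $x\ge1$. Hence $E(t_n)\to0$. Integrating the inequality from $t_n$ to $\infty$ and letting $n\to\infty$ gives $c\int_\R D\le o(1)\int_\R D$. Thus $D\equiv0$ and $u\equiv U$.
\end{proof}

The proof of Proposition~\ref{prop:key} occupies the remaining three subsections.

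\subsection{One-sided bounds for entire fronts}
We do not yet know that $u$ is close to $U$. The next lemma provides the bounds that we use instead.

\begin{lem}\label{lem:apriori}
For all $t\in\R$ the following hold.
\begin{enumerate}
\item[(a)] We have $g\le\Lambda\max(1,x)$. In particular $\psi\le-x/4$ for $x\ge3$.
\item[(b)] We have $\psi\ge-1.74+0.1x-o(1)$ on $[-10,1.4]$. Also $g\ge e^{-2/\e}$ for $x\ge0$, and $g\ge c\Lambda$ for $x\ge x_1$.
\item[(c)] We have $p\ge-1.2e^{-x/2}$ on $[0,1.4]$, and $p\ge-\e$ on $[1.4,x_1]$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $x\le1$, Lemma~\ref{lem:basic} and (W2) give $g\le e^{1/\e}/\e\le\Lambda$. On $\R\times[1,\infty)$, the function $g-\Lambda x$ is a bounded subsolution of the heat equation which is non-positive at $x=1$. It is therefore non-positive.

(b) By (a), $S\le2+o(1)$ for $x\le10$. Suppose that $\psi(t,x)\ge-\delta$ for some $x\in[1.39,3]$ and $\delta\in(0,1)$. Lemma~\ref{lem:basic} gives
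\[
S(t,x+1/K)\ge S(t,x)+\frac{p(t,x)}K-\frac1{2K}\ge1.39+\frac1{2K}-C\sqrt\delta-o(1).
\]
As $1/(2K)>0.64$, this is impossible for a small absolute constant $\delta$. Combining this with (a), we get
\begin{equation}\label{negl}
u\le e^{-cx/\e}\qquad\forall x\ge1.39 .
\end{equation}
Hence $e^xv\le\frac12\int e^su\,ds\le\frac65e^{1.39}+o(1)$, and so
\[
v\le W:=1.21\min(1,e^{1.4-x}).
\]
Let $\Gamma$ be as in Lemma~\ref{lem:ricc} for this $W$, with $\Gamma'(\infty)=\Lambda$. Then $w=\Gamma-g$ is bounded and $\e w_t\le\e^2w_{xx}-Ww$. By the Feynman-Kac formula and the recurrence of $B$,
\[
w\le\|w\|_\infty\,\mathbf E_x\Big[e^{-\e^{-1}\int_0^TW(B_s)ds}\Big]\to0\qquad\text{as }T\to\infty .
\]
So $g\ge\Gamma$. By Lemma~\ref{lem:ricc}(c), $\e\log\Gamma=2-2.2-1.1(1.4-x)+o(1)$ on $[-10,1.4]$, and $\Gamma(x_1)\ge c\Lambda$. Since $\Gamma$ is increasing, (b) follows.

(c) On $[0,1.4]$, Lemma~\ref{lem:basic} and (b) give $(1-p)^2\le1.55(1.74-0.1x)$. For $x\le1.2$ this yields $p\ge-0.643$, while $1.2e^{-x/2}\ge0.658$. For $1.2\le x\le1.4$ it yields $p\ge-0.585$, while $1.2e^{-x/2}\ge0.595$.

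For the second bound we use reflection. Take $L\in[1.39,x_1]$, and for $x\le L$ write $x^*=2L-x$. Since $\phi(x^*-s)\le\phi(x-s)$ for $s\le L$, \eqref{negl} gives
\[
v(t,x^*)\le v(t,x)+\delta,\qquad\delta:=e^{-c/\e}.
\]
Fix $t_0$ and let $T=\e^{-3}$. On $[t_0,t_0+T]\times[-10,L]$, the function
\[
w(t,x)=e^{-\delta(t-t_0)/\e}g(t,x)-g(t,x^*)
\]
satisfies $\e w_t\le\e^2w_{xx}-v(t,x^*)w$. We have $w\le0$ at $x=L$, $w\le e^{-9/\e}$ at $x=-10$, and $w\le e^{3/\e}$ at $t=t_0$. The probability that $B$ stays in $[-10,L]$ for time $T$ is at most $C\exp(-c\e^{-2}x_1^{-2})$. Hence $w(t_0+T,x)\le2e^{-9/\e}$.

Since $g(t,x^*)\ge e^{-2/\e}$ and $t_0$ is arbitrary, we conclude that $S(t,x)\le S(t,x^*)+\e^4$ for all $t$ and all $x\in[-10,L]$. Now take $x\in[1.4,x_1]$, $h=\e^2$ and $L=x-h$. Then
\[
S(t,x)+\e^4\ge S(t,x-2h)\ge S(t,x)-2hp(t,x)-2Kh^2,
\]
and so $p(t,x)\ge-\e$.
\end{proof}

\subsection{The derivative of the energy}
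From here on $t$ is fixed, and $o(D)$ means $o(1)D(t)$.

\begin{lem}\label{lem:identity}
We have
\[
E'\le\int\mathcal Af_x^2+\int\mathcal Bf^2-\int\beta fy-\frac\nu2\int\chi(z^2+z_x^2)+R_0+R_1+R_2+R_3,
\]
where, for $x\ne x_1$,
\[
\mathcal A=\tfrac\e2\beta''-P\beta'+P'\beta-\tfrac23\beta'f_x+\alpha f,\qquad\mathcal B=\tfrac\e2\alpha''-(P\alpha)',
\]
and
\begin{gather*}
R_0=\nu\int\chi(1-V)\,UH(u/U),\qquad R_1=\gamma\int_{-\infty}^\eta\beta fY,\\
R_2=\int_\eta^{x_1}\beta'fY,\qquad R_3=\int_{x_1}^\infty\beta fz .
\end{gather*}
\end{lem}

\begin{proof}
By \eqref{feq} and integration by parts,
\begin{align*}
\frac d{dt}\frac12\int\alpha f^2&=-\e\int\alpha f_x^2+\int\mathcal Bf^2+\int\alpha ff_x^2-\int\alpha fz,\\
\frac d{dt}\frac12\int\beta f_x^2&\le-\e\int\beta f_{xx}^2+\int\big(\tfrac\e2\beta''-P\beta'+P'\beta-\tfrac23\beta'f_x\big)f_x^2-\int\beta f_xz_x .
\end{align*}
In the second line we dropped the negative atom of $\beta''$ at $x_1$. Since $z_{xx}=z-y$,
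\[
-\int\alpha fz-\int\beta f_xz_x=-\int\beta fy+\int f\big((\beta-\alpha)z+\beta'z_x\big).
\]
We have $\beta-\alpha=\beta'$ for $x<x_1$, while $\alpha=\beta'=0$ for $x>x_1$. So the last integral is $R_1+R_2+R_3$.

Next, $h=u/U$ solves $h_t=\e h_{xx}+2Ph_x-hz/\e$. Using $\e U'=(P-1)U$ and $\e P'+P^2=V$, one checks that
\[
\e^2(\chi U)''-2\e(P\chi U)'=\big((1-\e\gamma)^2-V\big)\chi U .
\]
Therefore
\[
\e\frac d{dt}\int\chi UH(h)=-\int\chi Uf_x^2+\int\chi\big((1-\e\gamma)^2-V\big)UH(h)-\int\chi yz .
\]
Finally, $\int\chi yz=\int\chi\big((1-\gamma^2/2)z^2+z_x^2\big)$.
\end{proof}

The coefficient $\mathcal A$ contains the cubic terms.

\begin{lem}\label{lem:A}
We have $\mathcal A\le-\beta\big(\frac\gamma2+(1-2\gamma)f_-\big)$ for $x\le\eta$, and $\mathcal A\le-ce^{-x}$ for $x>\eta$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:basic} and (W1),
\begin{equation}\label{fplus}
f\le\bar\psi-\Psi\le C\eta^{3/2}\qquad\forall x\le2\eta .
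\end{equation}
For $x\le\eta$, the same results give
\[
|f_x|\le\big(2K(f_-+C\eta^{3/2})\big)^{1/2}+C\eta\le\tfrac12+f_-+o(1).
\]
On this half-line $P=1+o(1)$, $P'\le C\sqrt\eta=o(\gamma)$ and $f_+=o(\gamma)$. Hence
\[
\mathcal A/\beta\le-\gamma+\tfrac23\gamma(\tfrac12+f_-)-(1-\gamma)f_-+o(\gamma),
\]
which gives the first bound.

On $[\eta,1.4]$, Lemma~\ref{lem:apriori}(c) and (W2) give $-f_x=P-p\le(2.2+o(1))P$. Also $\e\beta''\le C\e/\eta$, and $\alpha f\le o(1)$ by \eqref{fplus}. So by (W3),
\[
\frac{\mathcal A}{\beta P}\le-\theta-\frac12+\frac{22}{15}\theta+o(1)\le-\frac1{30}+o(1).
\]
On $[1.4,x_1)$ we have $\alpha=0$, $\beta''=\beta'=\beta$, $P'\le0$ and $P\ge90\e$. Thus
\[
\mathcal A/\beta\le\tfrac\e2-P+\tfrac23(P+\e)\le-P/4 .
\]
For $x>x_1$ we have $\mathcal A=P'\beta\le-ce^{-x}$ by (W3).
\end{proof}

Switching off $\alpha$ costs roughly $f(t,0)^2$. The next lemma shows that competition at the spike of $U$ pays for this.

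\begin{lem}\label{lem:B}
We have $\int\mathcal Bf^2\le\frac34D_-+o(D)$. Moreover, $f(t,x)^2\le Ce^xD$ for $x\ge\eta$.
\end{lem}

\begin{proof}
Let $I_0=[-\rho,2\eta]$. To the right of $I_0$ we have $\mathcal B=0$. To the left, $\mathcal B=\alpha(\frac\e2\gamma^2-P'-\gamma P)\le0$ by (W3). Since $\alpha'\ge-\theta'\beta$,
\[
\int_{I_0}\mathcal B_+\le\int_{I_0}\big(\e|\alpha''|+|P'|\alpha+P\beta\theta'\big)\le C\e/\eta+C\rho+1+o(1)=1+o(1).
\]
Both claims therefore follow once we show that
\[
\max_{I_0}f^2\le\tfrac34D_-+o(D);
\]
for the second, use $\int_\eta^\infty e^{-x}f_x^2\le D$ and the Cauchy-Schwarz inequality. The oscillation of $f$ on $I_0$ is at most $C(\rho D/\gamma)^{1/2}=o(\sqrt D)$. So it suffices to show that $m=\min_{I_0}|f|$ satisfies $m^2\le\frac34D_-$.

Note that $\beta=1+o(1)$ on $[-8,2\eta]$. By \eqref{coer} and (W4),
\begin{equation}\label{spike}
\int_{-\rho}^\eta\beta fy\ge(1-o(1))\frac{m^2}{\e+m}.
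\end{equation}
This settles the case $m\le\frac12$.

Suppose that $m>\frac12$. Then $f<0$ on $I_0$ by \eqref{fplus}, and $m\le2$ by Lemma~\ref{lem:apriori}(b). By that lemma and Lemma~\ref{lem:basic}, $|f|+|f_x|\le C$ on $I_1=[-8,-\rho]$. Writing $U=V-V''$ and integrating by parts, \eqref{coer}, (W1) and (W3) give
\[
\int_{I_1}fy\ge\int_{I_1}Uf_--o(1)\ge\int_{I_1}f_--o(1).
\]
We claim that $\int_{I_1}f_-(1+f_x^2)\ge m^2-\frac14$. If $f_-\ge\frac12$ on $I_1$, the integral is at least $4-o(1)$. Otherwise it is at least $\int_{I_1}|(f_-^2)_x|\ge m^2-\frac14$. Adding \eqref{spike}, and using $\frac12<m\le2$, we obtain
\[
D_-\ge m^2+m-\tfrac14-o(1)\ge\tfrac{23}{16}m^2-o(1)\ge\tfrac43m^2 .\qedhere
\]
\end{proof}

\subsection{The error terms}
The solution $u$ might have mass ahead of the spike of $U$. To handle this, let
\[
\Omega=\{x\ge\eta:\psi(t,x)\ge\Psi(x)/10\}.
\]
By Lemma~\ref{lem:apriori}(a) and (W2), $\Omega\subset[\eta,3]$. On $\Omega$ we have
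\begin{equation}\label{on}
y>0,\qquad f\ge0.9|\Psi|\ge cx^2 .
\end{equation}
On $[\eta,\infty)\setminus\Omega$, \eqref{tiny} gives $\max(u,U)\le\e^{10}e^{-4x}$. Since $|y|\le\max(u,U)|f|/\e$ and $UH(u/U)\le\max(u,U)f^2/\e^2$, Lemma~\ref{lem:B} shows that on this set
\begin{equation}\label{off}
|y|\le C\e^9e^{-7x/2}\sqrt D,\qquad UH(u/U)\le C\e^8e^{-3x}D .
\end{equation}

\begin{lem}\label{lem:R}
We have $R_0\le o(D)$, $R_1\le o(D)$ and $R_2\le\frac23D_++o(D)$.
\end{lem}

\begin{proof}
\emph{The term $R_0$.} Since $H(h)\le(h-1)\log h$, we have $UH(u/U)\le fy/\e$. By (W1), the region $x\le\eta$ contributes at most $C(\nu\eta/\e)D_-$. On $\Omega$ we have $UH(u/U)\le y$, $1-V\le Cx$ and $\chi\le\beta$. So by \eqref{on}, $\Omega$ contributes at most $C(\nu/\eta)D_+$. Both contributions are $o(D)$ by \eqref{small}, and so is the rest by \eqref{off}.

\emph{The term $R_1$.} Divide $(-\infty,\eta]$ into $[-\rho,\eta]$ and intervals of length $\rho$. On each such interval $I$, the weight $\beta=\chi$ is constant up to a factor $1+o(1)$. Write $m_I=\min_I|f|$ and $\|\cdot\|_I$ for the norm of $L^2(I)$. Then
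\[
\gamma\int_I|fY|\le C\gamma\rho\,\|f_x\|_I\|Y\|_I+\gamma m_I\int_I|Y| .
\]
Recall that $\int\chi Y^2\le2D/\nu$. After weighting by $\beta$ and summing over $I$, the first term contributes at most $C(\gamma\rho^2/\nu)^{1/2}D=o(D)$.

For the second term, \eqref{coer} and (W4) give
\[
\int_Ify\ge\frac\rho2\,\frac{m_I^2}{\e+m_I}.
\]
If $m_I\ge\e$, we use $|Y|\le C$ to bound the second term by $C\gamma\int_Ify$. If $m_I<\e$, it is at most $C\gamma\sqrt\e\,(\int_Ify)^{1/2}\|Y\|_I$. The weighted sum of these bounds is at most $C\gamma(1+\sqrt{\e/\nu})D=o(D)$.

\emph{The term $R_2$.} By \eqref{feq} and Fubini's theorem,
\[
R_2=\int_\eta^\infty y(s)\Theta(s)\,ds,\qquad\Theta(s)=\int_\eta^{s\wedge x_1}e^{x-s}\beta'(x)f(x)\,dx .
\]
Lemma~\ref{lem:B} gives $|\Theta(s)|\le Ce^{3s/2}\sqrt D$. So by \eqref{off}, the complement of $\Omega$ contributes $o(D)$.

Now take $s\in\Omega$ and $x\in[\eta,s]$. By (W2) and \eqref{on}, and since $\bar\psi=o(\eta^2)$,
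\[
f(x)\le\bar\psi+|\Psi(x)|\le(1+o(1))|\Psi(s)|\le\big(\tfrac{10}9+o(1)\big)f(s).
\]
Also $0\le\beta'(x)\le e^{\eta+x-s}\beta(s)$. Hence $\Theta(s)\le(\frac59+o(1))\beta(s)f(s)$. Since $y>0$ on $\Omega$, this set contributes at most $\frac23D_+$.
\end{proof}

It remains to treat $R_3$. This is where the equality of the two amplitudes controls $f$ far ahead of the front.

\begin{lem}\label{lem:far}
We have $d^2\le CD/\nu$. There exists $J\ge0$ with $\int_0^\infty J\le C\e x_1$ such that
\[
|R_3(t)|\le d(t)\int_0^\infty J(s)\,d(t-s)\,ds .
\]
\end{lem}

\begin{proof}
For $x\le3$, the Sobolev inequality gives $e^{2x}z^2\le C\chi z^2\le CD/\nu$. For $x\ge3$, since $(e^xz)_x=e^xY$, \eqref{feq} and \eqref{off} give
\[
|e^xz(t,x)-e^3z(t,3)|\le\int_3^\infty e^s|y|\,ds\le\sqrt D .
\]
This proves the first claim.

The function $w=g-G$ is bounded, and $\e w_t=\e^2w_{xx}-Vw-zg$. Let $\ell(x)=\log(2+e^x)$. We have
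\[
|zg|\le d\,e^{-x}g\le C\Lambda\,d\,V\ell,
\]
by Lemma~\ref{lem:apriori}(a) and (W2) for $x\ge0$, and by $u\le1/\e$ and (W1) for $x\le0$. Apply the Feynman-Kac formula from time $t-T$ and let $T\to\infty$. The initial term vanishes by the recurrence of $B$, and we obtain
\[
|w(t,x)|\le C\Lambda\int_0^\infty\mathcal K(s,x)\,d(t-s)\,ds,\qquad\mathcal K(s,x)=\frac1\e\,\mathbf E_x\Big[e^{-\e^{-1}\int_0^sV(B_r)dr}(V\ell)(B_s)\Big].
\]
Since $\ell''\le CV$, we have $V\ell\le2(V\ell-\e^2\ell'')$. It\^o's formula then gives $\int_0^\infty\mathcal K(s,x)ds\le2\ell(x)$.

By Lemma~\ref{lem:apriori}(b), applied to both $u$ and $U$, we have $|f|\le C\e|w|/\Lambda$ for $x\ge x_1$. As $\beta\le e^{x_1}$,
\[
|R_3|\le d(t)\int_{x_1}^\infty e^{x_1-x}|f(t,x)|\,dx .
\]
The lemma follows with $J(s)=C\e\int_{x_1}^\infty e^{x_1-x}\mathcal K(s,x)\,dx$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
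Substituting Lemmas~\ref{lem:A}, \ref{lem:B} and~\ref{lem:R} into Lemma~\ref{lem:identity}, we get
\begin{multline*}
E'\le-\big(\tfrac14-2\gamma\big)D_--\tfrac13D_+-\frac\gamma2\int_{-\infty}^\eta\beta f_x^2-c\int_\eta^\infty e^{-x}f_x^2\\
-\frac\nu2\int\chi(z^2+z_x^2)+o(D)+R_3 .
\end{multline*}
For small $\e$ the right hand side is at most $-cD+R_3$. Lemma~\ref{lem:far} completes the proof.
\end{proof}

\end{document}
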